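\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\hh}{\tilde h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ul}{\underline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}_q}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf Unitary kink S-matrices with\\ affine quantum group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct factorized kink S-matrices from the quantum affine algebra
$U_q(g^{(1)})$, for every simple Lie algebra $g$ and every pair of levels
$k,k'\geq1$, and prove that they are unitary with respect to a positive
inner product. There is one multiplet for each fundamental representation,
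including those which are reducible under $U_q(g)$ and whose R-matrices are
not known explicitly. A single formula gives scalar prefactors for which
crossing symmetry and the bootstrap equations hold. We determine the
positions of all poles in the physical strip and find that they do not depend
on the levels. Our example is $e_8^{(1)}$, where $k=k'=1$ gives Zamolodchikov's
amplitude for the Ising model in a magnetic field.
\end{abstract}

\section{Introduction}

The subject of this paper is the conservation of probability in scattering
theories built from quantum affine algebras.

Delius \cite{Del} showed that the R-matrices of a quantum affine algebra,
in a suitable gradation and with suitable scalar prefactors, satisfy
the algebraic axioms of factorized scattering. He carried out the construction
for $c_n^{(1)}$. Other algebras are treated in \cite{Hol93,GMW,Joh,Tak}. The
axiom called unitarity in this approach is the inversion relation
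$S_{ba}(-\theta)S_{ab}(\theta)=1$. It gives $S^\dagger S=1$ only if the
S-matrix is also Hermitian analytic \cite{Mir},
\begin{equation}\label{HA}
S_{ab}(\theta)^\dagger=S_{ba}(-\bar\theta),
\end{equation}
for a positive inner product. With $|q|=1$ this fails in general, already for
$a_2^{(1)}$ \cite{TW1}. The usual remedy is to take $q$ to be a root of unity
and pass to the restricted (RSOS) space of kink states; see for example
\cite{HHM}. Restriction does not by itself guarantee unitarity \cite{TW2}.

Restricted S-matrices depending on two levels were proposed by Ahn, Bernard
and LeClair \cite{ABL} for the perturbed coset models
$g_k\times g_{k'}/g_{k+k'}$. They were worked out for $a_n$ in \cite{dVF,Hol94}.
Hollowood \cite{Hol94}, whose paper is the closest to ours, also constructed them
for all multiplets of $c_n$ and for the vector multiplets of $b_n$ and $d_n$.
In these cases unitarity can be read off from explicit face weights or from a
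multiplicity free spectral decomposition. The later categorical constructions
\cite{Fen,CCK} also rest on explicit spectral decompositions. In general,
however, a fundamental module contains several representations of $U_q(g)$,
with multiplicities. The symmetry fixes their relative norms, and unitarity
depends on the signs of these norms. As far as we know, no unitarity proof has
been given for the full set of multiplets of $b_n$ and $d_n$ at general rank,
or of $f_4,e_6,e_7,e_8$.

Here we treat all simple $g$, all levels and all fundamental multiplets
together. No explicit R-matrix is needed. The argument has three parts:
\[
\begin{array}{rcl}
\text{a Hopf $*$-structure for $|q|=1$}&\Rightarrow&
 \text{\eqref{HA} for a possibly indefinite form},\\
\text{the first pole of $\check R_{aa}$}&\Rightarrow&
 \text{positivity passes from node $a$ to its neighbours},\\
\text{$q$-characters}&\Rightarrow&
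 \text{bootstrap and crossing for the prefactors}.
\end{array}
\]
The second part is the central one. We follow an intertwiner from the identity
to its first reducibility point, as one does for the ends of complementary
series of reductive groups (see for example \cite{Tad}). The T-system says that
the bound state at this point is a product of multiplets belonging to the
neighbouring nodes.

The general results are Theorem \ref{th1} (positivity) and Theorem \ref{th2}
(the S-matrices) in section \ref{general}. Section \ref{e8} treats $e_8^{(1)}$
and supplies the one explicit calculation which the general proof requires.

\section{Kink S-matrices with quantum affine symmetry}\label{general}

Section \ref{facts} lists the results we use about fundamental modules. In
sections \ref{kinks} and \ref{rmat} we restrict the modules and their
R-matrices to kink states. Positivity is proved in section \ref{pos}.
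The prefactors are given in section \ref{pref}, the axioms are checked in
section \ref{axioms}, and the poles are found in section \ref{poles}.

\subsection{Fundamental modules}\label{facts}

Let $g$ have simple roots $\alpha_1,\dots,\alpha_r$ with
$(\alpha_a,\alpha_a)=2d_a$ and $\min d_a=1$. Put $D=\max d_a$ and
$C_{ab}=(\alpha_a,\alpha_b)/d_a$. We write $a\sim b$ for adjacent nodes and
define $\bar a$ by $\alpha_{\bar a}=-w_0\alpha_a$. For a level $k\geq1$ set
\begin{equation}
\hh=Dh^\vee,\qquad \ell=\hh+Dk,\qquad q=e^{i\pi/\ell},\qquad q^u=e^{i\pi u/\ell}.
\end{equation}
The deformation parameter will be either an indeterminate $v$ (the
\emph{generic} case) or $q$. In the second case $U$ denotes Lusztig's form, with
divided powers, of the quantum affine algebra without derivation, and $U_0$
denotes its subalgebra $U_q(g)$. The coproduct is
\[
\Delta e_i=e_i\ot1+q^{d_iH_i}\ot e_i,\qquad
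\Delta f_i=f_i\ot q^{-d_iH_i}+1\ot f_i .
\]
All modules are finite dimensional and graded by the weight lattice of $g$.
The module $X[s]$ is $X$ with $e_0$ multiplied by $q^s$ and $f_0$ by $q^{-s}$
(by $v^{\pm s}$ in the generic case). This does not change the action of $U_0$.

The $q$-character \cite{FR} of a module is a Laurent polynomial in variables
$Y_{a,s}$. We call $s$ the \emph{position}; the spectral parameter is $v^s$.
A monomial is dominant if it has no negative exponents. The simple module with
highest monomial $m$ is $L(m)$, and the fundamental modules are
$W_a[s]=L(Y_{a,s})$, $W_a=W_a[0]$. Define
\[
A_{a,s}=Y_{a,s-d_a}Y_{a,s+d_a}\prod_{b\sim a}Z_{ba,s}^{-1},
\]
where $Z_{ba,s}$ is $Y_{b,s}$, $Y_{b,s-1}Y_{b,s+1}$ or
$Y_{b,s-2}Y_{b,s}Y_{b,s+2}$ for $C_{ba}=-1,-2,-3$. Let $C(v)$ be the matrix with
diagonal entries $v^{d_a}+v^{-d_a}$ and off-diagonal entries the $v$-numbers
$[C_{ab}]_v$. The matrix
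\begin{equation}\label{M}
M_{ab}(v)=(v^{d_a}-v^{-d_a})\,(C(v)^{-1})_{ab}
\end{equation}
is symmetric and satisfies $M(v^{-1})=-M(v)$.

We use the following known results. The first three are for generic $v$.

\medskip\noindent
1) \emph{Characters} \cite{FR,FM1}. Each monomial of $W_a[s]$ is $Y_{a,s}$
times a product of factors $A_{b,t}^{-1}$, and its positions lie in
$\{s,s+1,\dots,s+\hh\}$. In each monomial other than $Y_{a,s}$ the largest
position is at least $s+2d_a$, and the variables at that position have negative
exponents. The dual of $W_a[s]$ is $W_{\bar a}[s-\hh]$, with evaluation map
$W_{\bar a}[s-\hh]\ot W_a[s]\to\mathbf 1$.

\medskip\noindent
2) \emph{R-matrices} \cite{FR,FM1,Kas}. Let
$\check R_{ab}(u):W_a[s]\ot W_b[s+u]\to W_b[s+u]\ot W_a[s]$ be the intertwiner
which maps the product of highest weight vectors to the product of highest
weight vectors. It is rational in $z=v^u$ and regular at $z=0,\infty$. It
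satisfies the Yang--Baxter equation, $\check R_{ba}(-u)\check R_{ab}(u)=1$ and
$\check R_{aa}(0)=1$. Its poles are at $z=v^n$ for exactly those integers
$0<n\leq\hh$ for which $W_a\ot W_b[n]$ is reducible. We write $N_{ab}(n)\geq0$
for the order of the pole. The intertwiner given by the universal R-matrix is
the power series $c_{ab}(u)\check R_{ab}(u)$, where, with $\omega_a$ the
fundamental weights,
\begin{equation}\label{univ}
c_{ab}(u)=v^{(\omega_a,\omega_b)}\exp\sum_{p\geq1}M_{ab}(v^p)\frac{z^p}{p}.
\end{equation}

\noindent
3) \emph{T-system} \cite{Nak,Her1}. The module $W_a[-d_a]\ot W_a[d_a]$ has
exactly two dominant monomials, counted with multiplicity, and two composition
factors. The one which does not contain the highest weight is
\begin{equation}\label{B}
B_a=\bigotimes_{b\sim a}L(Z_{ba,0}).
\end{equation}

\noindent
4) \emph{Reduction.} The generic $W_a$ has a global basis \cite{Kas}. Setting
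$v=q$ in this basis gives a $U$-module, again called $W_a$. As a $U_0$-module it
has a filtration by Weyl modules \cite[\S27.1]{Lus}.

\medskip\noindent
5) \emph{Roots of unity} \cite{CP,FM2}. The simple $U$-modules are again
labelled by dominant monomials, with positions in $\mathbb C/2\ell\mathbb Z$. In a
simple module only the highest weight vectors are killed by all divided powers of
Drinfeld's raising generators. Characters are additive and multiplicative, and they
commute with reduction to $v=q$.

\medskip\noindent
6) \emph{Triangularity} \cite{Dam,EKP}. Modulo terms whose second factor has
strictly positive weight, the raising generators have coproduct $x\mapsto x\ot1$,
and the Cartan series whose eigenvalues define the monomials are group-like.

\subsection{The kink multiplets}\label{kinks}

A $U_0$-module is \emph{tilting} if it and its dual have Weyl filtrations. We
recall the standard properties \cite{AP,Saw}. Tensor products of tilting modules
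are tilting, and extensions between them split. The kernel of a surjection
between modules with Weyl filtrations has a Weyl filtration. A morphism $f$ of
tilting modules is negligible if the quantum trace $\Tr(fh)$ vanishes for all $h$.
Dividing out these morphisms gives the fusion category $\cC_k$. Its simple objects
are the Weyl modules $V_\lambda$ with $\lambda$ in the set $P_k$ of dominant weights of
level at most $k$. We underline the image in $\cC_k$ of a module or a morphism.
This passage to $\cC_k$ is the RSOS restriction.

Call a $U$-module \emph{admissible} if the highest monomials of its composition
factors have all their positions in $\{0,1,\dots,\hh\}$. Statements about such
modules remain true after a common shift of all positions, and we use this freely.

\begin{lemma}\label{l1}
(i) $W_a$ is simple, and tensor products of admissible modules are admissible.

(ii) Let $L(m)$ be admissible and $m=m'Y_{a,s}$, with $m'$ dominant and $s$ the
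largest position in $m$. Then $L(m)$ is the socle of $L(m')\ot W_a[s]$.

(iii) Admissible modules are tilting.
\end{lemma}

\begin{proof}
(i) Consider a product of modules $W_{a_j}[s_j]$ with $s_j\in\{0,\dots,\hh\}$. Its
positions lie between $0$ and $2\hh<2\ell$, so reduction identifies no two of them.
Choose one monomial from each factor and let $t$ be the largest position that
occurs. If $t>\max s_j$, then by 1) all exponents at $t$ are negative and the
product is not dominant. Hence the product module is admissible. A single $W_a$
has only one dominant monomial and is therefore simple. Every admissible simple
module is a subquotient of such a product, and (i) follows.

(ii) We argue as in \cite{Her2}. Take the highest weight vector of a simple
submodule $L(m'')$, and take a nonzero component of it for which the weight of the
second factor is minimal. By 5) and 6) this component is $x\ot y$, with $x$ the
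highest weight vector of $L(m')$, and $m''=m'm_1$ for a monomial $m_1$ of $W_a[s]$.
By 1), dominance of $m''$ forces $m_1=Y_{a,s}$. So $m''=m$, and $L(m)$ occurs
only once in the product.

(iii) It suffices to treat simple modules. We use induction on the height of the
highest weight. By (i), $L(m)^*[\hh]$ is admissible together with $L(m)$, and it has
the same height. So it is enough to find a Weyl filtration of each $L(m)$. For the trivial
module this is clear, and for fundamental modules it is 4). Otherwise
$T=L(m')\ot W_a[s]$ is tilting by induction. So is $T/L(m)$, whose composition
factors are admissible and of smaller height. The kernel $L(m)$ of $T\to T/L(m)$
therefore has a Weyl filtration.
\end{proof}

Exact sequences of admissible modules thus split over $U_0$. In other words,
\emph{restriction to $\cC_k$ is exact on admissible modules}. We define the kink
multiplets by $K_a=\ul{W}_a$.

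\begin{lemma}\label{l2}
Every $K_a$ is nonzero. If $f$ is a nonzero $U$-morphism from $W_a\ot W_b[n]$,
$n\in\{0,\dots,\hh\}$, to an admissible module, then $\ul f\neq0$.
\end{lemma}

\begin{proof}
The trivial module is a quotient of $W_{\bar a}\ot W_a[\hh]$. By exactness
$K_{\bar a}\ot K_a\neq0$. Let $X$ be the image of $f$. By duality $f$ gives a nonzero
map $W_b[n]\to W_{\bar a}[\hh]\ot X$, which is injective because $W_b$ is simple.
So $K_b$ embeds in $K_{\bar a}\ot\ul X$. Hence $\ul X$, which is the image of
$\ul f$, is nonzero.
\end{proof}

Statement 3) also holds at $v=q$. Indeed, the positions involved lie in an interval
of length at most $2\hh$. So there are still only two dominant monomials, and both
composition factors stay simple. Lemma \ref{l2} gives $\ul B_a\neq0$.

\subsection{R-matrices}\label{rmat}

We first show that $\check R_{ab}$ can be evaluated at $v=q$. Multiplied by
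$\prod_n(z-v^n)^{N_{ab}(n)}$ it is a polynomial in $z$. Suppose that its matrix in the
global bases had a pole at $v=q$. The leading coefficient of that pole would be a
nonzero family of $U$-morphisms killing the product of highest weight vectors.
This is impossible: for $u\notin\mathbb Z$ the module $W_a\ot W_b[u]$ has one
dominant monomial and is simple.

The identities in 2) therefore hold at $v=q$. Let $N^k_{ab}(n)$ be the order of the
pole of the reduced R-matrix at $u=n$, $0<n\leq\hh$. There are no other poles
modulo $2\ell$, and
\begin{equation}\label{orders}
\min(1,N_{ab}(n))\leq N^k_{ab}(n)\leq N_{ab}(n).
\end{equation}
To see the first inequality, suppose that $N^k_{ab}(n)=0$. Then
$\check R_{ab}(n)$ is an isomorphism with inverse $\check R_{ba}(-n)$. Its source has
socle $L(Y_{a,0}Y_{b,n})$ by Lemma \ref{l1}(ii). Its target has this module as its
head, by the same lemma applied to the dual. This factor occurs once, so the source is
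simple. The generic module is then simple too, and $N_{ab}(n)=0$.

By a \emph{fusion} we mean a nonzero generic morphism
\begin{equation}\label{fus}
\gamma:W_a[-s]\ot W_b[s']\to W_c,\qquad s,s'\in\mathbb Z,\quad 0<s+s'<\hh .
\end{equation}
By 1) we can write $Y_{a,-s}Y_{b,s'}=Y_{c,0}\prod_{i,t}A_{i,t}^{p_{i,t}}$. For a
monomial $m=\prod Y_{i,t}^{\nu_{i,t}}$ put
$c_{j,m}(u)=\prod c_{ji}(u+t)^{\nu_{i,t}}$. Equations \eqref{M} and \eqref{univ} give
\[
c_{j,A_{i,t}}(u)=\varphi_j(u+t)^{-\delta_{ij}},\qquad
\varphi_j(u)=\frac{v^{u+d_j}-1}{v^u-v^{d_j}} .
\]
The property $(1\ot\Delta)R=R_{13}R_{12}$ of the universal R-matrix now reads
\begin{equation}\label{Rfus}
(\gamma\ot1)\big(1\ot\check R_{jb}(u+s')\big)\big(\check R_{ja}(u-s)\ot1\big)
=\prod_t\varphi_j(u+t)^{p_{j,t}}\;\check R_{jc}(u)(1\ot\gamma).
\end{equation}
We scale $\gamma$ by a power of $v-q$ so that it has a nonzero reduction. This
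reduction is onto because $W_c$ is simple. Then \eqref{Rfus} holds at $v=q$, with
\begin{equation}
\varphi_j(u)=\varphi_j^\ell(u)=
\frac{\sin\frac{\pi}{2\ell}(u+d_j)}{\sin\frac{\pi}{2\ell}(u-d_j)} .
\end{equation}
The same derivation applies to the evaluation map
$\epsilon_b:W_{\bar b}[-\hh]\ot W_b\to\mathbf1$, with $Y_{c,0}$ and
$\check R_{jc}$ replaced by $1$.

\subsection{Positivity}\label{pos}

Because $|q|=1$, the formulas
\begin{equation}\label{star}
e_a^*=-e_{\bar a},\quad f_a^*=-f_{\bar a},\quad H_a^*=-H_{\bar a},\quad
e_0^*=-\kappa e_0,\quad f_0^*=-\kappa^{-1}f_0
\end{equation}
define an antilinear anti-involution of $U$ for any phase $\kappa$. It commutes with
$\Delta$. By an \emph{invariant form} we mean a nondegenerate sesquilinear form,
linear in the second argument, which pairs the weights $\mu$ and $w_0\mu$ and satisfies
$\la x,Ay\ra=\la A^*x,y\ra$. On tensor products we always use the product form.
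The adjoint of a map is defined by $\la fx,y\ra=\la x,f^\ddagger y\ra$. For
$U_0$-endomorphisms $\Tr f^\ddagger=\overline{\Tr f}$, so taking adjoints preserves
negligible morphisms.

Normalize the $U_0$-invariant form on $V_\lambda$, $\lambda\in P_k$, by
\begin{equation}\label{ref}
\la x^-,x^+\ra=1.
\end{equation}
Here $x^+$ is a highest weight vector, and $x^-$ is the lowest weight vector obtained
from it by applying maximal divided powers of the $f_a$ along a reduced word for
$w_0$. The following was conjectured by Kirillov \cite{Kir} and proved by Wenzl
\cite{Wen}.

\medskip\noindent
7) On direct sums and tensor products of the $V_\lambda$, the adjoint for the
forms \eqref{ref} makes $\cC_k$ a $C^*$-tensor category.\footnote{Wenzl uses the
positive forms $(\cdot,\cdot)$ on $V_\lambda$ for which $e_a$ is adjoint to $f_a$, and
inserts Drinfeld's unitarized R-matrix $\overline R$ on tensor products. Let $\xi$ act on
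$V_\lambda$ by $\xi x^+=x^-$, $\xi e_a=-f_{\bar a}\xi$, $\xi f_a=-e_{\bar a}\xi$. Then
$\la x,y\ra=(x,\xi y)$. Since $\overline R\,\Delta(\xi)=\xi\ot\xi$ \cite{KT} and $\xi$
commutes with morphisms, the two descriptions give the same adjoints.}
We write $\dagger$ for this adjoint.
\medskip

The vacua are labelled by $P_k$. The states of $n$ kinks between the vacua $\lambda$ and
$\lambda'$ form the space
\begin{equation}\label{hilb}
\Hom_{\cC_k}(V_{\lambda'},V_\lambda\ot K_{a_1}\ot\dots\ot K_{a_n}).
\end{equation}
Once each $K_a$ is identified with a direct sum of $V_\lambda$'s, this is a Hilbert space
with inner product $f^\dagger h$. Morphisms between products of multiplets act on it by
composition, and $\dagger$ becomes the Hilbert space adjoint.

\begin{theorem}\label{th1}
For every simple $g$ and every $k\geq1$, the multiplets $K_a$ can be identified with
direct sums of the $V_\lambda$ in such a way that
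\begin{equation}\label{herm}
\ul{\check R}_{ab}(u)^\dagger=\ul{\check R}_{ba}(\bar u)\qquad\text{for all }a,b .
\end{equation}
In particular $\ul{\check R}_{ab}(u)$ is unitary whenever $z=q^u$ is real and positive.
\end{theorem}

The proof takes four steps.

\medskip\noindent
\emph{Step 1: the fundamental modules carry invariant forms.}
Let $X^\star$ be the space of antilinear functionals on $X$, with $U$ acting through
$*$. An invariant form is an isomorphism $X\to X^\star$. The operation $\star$ is exact,
preserves weight multiplicities, and satisfies
$(X\ot X')^\star=X^\star\ot X'^\star$ and $X[s]^\star=X^\star[-\bar s]$.
Hence $W_a^\star\cong W_a[\sigma_a]$ for some $\sigma_a$, which is real because
$X^{\star\star}\cong X$. It follows that $\star$ acts on highest monomials by
$Y_{b,s}\mapsto Y_{b,\sigma_b-\bar s}$.

Apply $\star$ to $W_a[-d_a]\ot W_a[d_a]$ and compare the lower composition factors.
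We find $\prod_{b\sim a}Z_{ba,\sigma_b}=\prod_{b\sim a}Z_{ba,\sigma_a}$. So
$\sigma_b=\sigma_a$ modulo $2\ell$ whenever $C_{ba}=-1$. Every edge of the Dynkin
diagram has such a direction, so all $\sigma_a$ agree. We choose $\kappa$ to make
them zero. Then each $W_a$ and each $L(Z_{ba,0})$ has an invariant form, unique up to
a complex factor.

The adjoint $\check R_{ab}(u)^\ddagger$ is a $U$-morphism
$W_b[-\bar u]\ot W_a\to W_a\ot W_b[-\bar u]$, so it is a multiple of
$\check R_{ba}(\bar u)$. The forms pair highest with lowest weight vectors. The
same divided powers take $x_a^+\ot x_b^+$ to $x_a^-\ot x_b^-$ and $x_b^+\ot x_a^+$ to
$x_b^-\ot x_a^-$. Hence $\check R_{ab}(u)(x_a^-\ot x_b^-)=x_b^-\ot x_a^-$, and the multiple
is $1$:
\begin{equation}\label{pseudo}
\check R_{ab}(u)^\ddagger=\check R_{ba}(\bar u).
\end{equation}

\noindent
\emph{Step 2: the metric.}
Let $X$ be a tilting module with an invariant form. Choose a $U_0$-morphism $\iota$
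from a direct sum of $V_\lambda$'s to $X$ which becomes an isomorphism in $\cC_k$, and use
it to identify $\ul X$ with that sum. Then $\eta_X=\ul{\iota^\ddagger\iota}$ is an
invertible endomorphism of $\ul X$. Using $\iota\ot\iota'$ for tensor products, we have
\begin{equation}\label{eta}
\eta_{X\ot X'}=\eta_X\ot\eta_{X'},\qquad
\ul{f^\ddagger}=\eta_X^{-1}\,\ul f^{\,\dagger}\,\eta_{X'}\quad\text{for }f:X\to X' .
\end{equation}
The second formula is the adjoint of the identity $f\iota=\iota'\ul f$ in $\cC_k$.

Call $X$ \emph{definite} if $\eta_X$ is a complex multiple of a positive element. This
does not depend on $\iota$. For definite $X$ we can arrange $\eta_X=1$, by rescaling
the form and then replacing $\iota$ by $\iota\eta_X^{-1/2}$. In view of \eqref{pseudo} and
\eqref{eta}, it remains to prove that every $W_a$ is definite.

\medskip\noindent
\emph{Step 3: if $W_a$ is definite and $C_{ba}=-1$, then $W_b$ is definite.}
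Arrange $\eta_{W_a}=1$. Then $\ul{\check R}_{aa}(u)$ is self-adjoint for real $u$. By 1),
$W_a\ot W_a[n]$ has a single dominant monomial for $0<n<2d_a$. So
$\check R_{aa}(u)$ and its inverse $\check R_{aa}(-u)$ are regular for $0\leq u<2d_a$.
Since $\check R_{aa}(0)=1$, continuity gives
\begin{equation}
\ul{\check R}_{aa}(u)>0\qquad\text{for }0\leq u<2d_a .
\end{equation}
By 3) and \eqref{orders} there is a pole at $u=2d_a$, of some order $N\geq1$. Put
\[
\rho=\lim_{u\uparrow2d_a}(2d_a-u)^N\check R_{aa}(u):\quad
W_a[-d_a]\ot W_a[d_a]\to W_a[d_a]\ot W_a[-d_a].
\]
Then $\ul\rho\geq0$. The map $\rho$ is a nonzero $U$-morphism which kills the product of
highest weight vectors. By Lemma \ref{l1}(ii) this vector generates the socle, and the
quotient by the socle is $B_a$. So $\rho$ factors through the quotient map
$\beta$ onto $B_a$. Now $B_a$ occurs once in the target of $\rho$, and $\beta^\ddagger$ is
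a nonzero $U$-morphism from $B_a$ to that target. Therefore
$\rho=\zeta\,\beta^\ddagger\beta$ for some number $\zeta\neq0$. By \eqref{eta},
\[
0\leq\ul\rho=\ul\beta^{\,\dagger}\,(\zeta\eta_{B_a})\,\ul\beta .
\]
By exactness $\ul\beta$ has a right inverse. We conclude that
\begin{equation}
\zeta\eta_{B_a}=\zeta\bigotimes_{b\sim a}\eta_{L(Z_{ba,0})}>0 .
\end{equation}
Since $\ul B_a\neq0$, the tensor product of the endomorphism algebras of its factors
is a nonzero $*$-subalgebra of the endomorphism algebra of $\ul B_a$. Applying
faithful states to all factors but one, we see that each $\eta_{L(Z_{ba,0})}$ is a
multiple of a positive element. For $C_{ba}=-1$ the factor $L(Z_{ba,0})$ is $W_b$.

\medskip\noindent
\emph{Step 4: the first node.}
For adjacent nodes, $C_{ba}=-1$ means that $\alpha_b$ is at least as long as $\alpha_a$.
So Step 3 reaches the whole diagram from any node with $d_a=1$. We start from the
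node of the vector representation for $a_n,c_n,d_n$, that of the spinor for $b_n$,
and those of the representations of dimension $27,56,26,7$ for $e_6,e_7,f_4,g_2$.
In each case $d_a=1$, the weight $\omega_a$ has level one, and $W_a=V_{\omega_a}$ as a
$U_0$-module (see for example the tables in \cite{HKOTY}). Then $\eta_{W_a}$ is a number
and $W_a$ is definite. For $e_8$ there is no such module, and we check the first
node directly in section \ref{adj}. This proves Theorem \ref{th1}.\qed

\medskip
No gradation enters Theorem \ref{th1}. By \cite{Del}, a change of gradation amounts to a
change of basis together with a choice of the real constant $\mu$ in
$z=e^{\mu\theta}$. So for every $\mu$, and every prefactor of modulus one at real
rapidities, the restricted S-matrix is unitary. This includes the gradations which give
the floating mass ratios of \cite{Del}. From now on we take
$\mu=\hh/\ell=h^\vee/(k+h^\vee)$, which is the solution $m=0$ of the crossing
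constraint found there.

\subsection{The scalar prefactors}\label{pref}

Following \cite{ABL,Hol94} we combine two restricted R-matrices, at levels $k$ and $k'$.
Put $\ell'=\hh+Dk'$. We need some properties of the matrix \eqref{M}.

The matrix $C(v)\operatorname{diag}(v^{-d_a})$ is a polynomial in $v^{-1}$ with integer
coefficients and constant term $1$. Hence
\[
M_{ab}(v)=\delta_{ab}+\sum_{n\geq1}m_{ab}(n)v^{-n},\qquad m_{ab}(n)\in\mathbb Z .
\]
By 1), $Y_{b,0}Y_{\bar b,\hh}$ is a product of $A$'s. Replace each $Y_{i,t}$ by
$v^{-t}$ times the $i$-th unit vector and products by sums. Then $A_{i,t}$ becomes
$v^{-t}$ times the $i$-th column of $C(v)$. It follows that
$Q_{ab}=M_{ab}+v^{-\hh}M_{a\bar b}$ is a Laurent polynomial. So is
$(1-v^{-2\hh})M_{ab}=Q_{ab}-v^{-\hh}Q_{a\bar b}$, and thus $M$ has no poles at
$v>1$. Also $M(1)=0$, because $C(1)$ is invertible. Finally,
$v^{-\hh}Q_{ab}(v^{-1})=-Q_{a\bar b}(v)$. Comparing coefficients and using the
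symmetry of $M$ gives
\begin{equation}\label{mrefl}
m_{\bar ba}(\hh-n)=-m_{ab}(n),\qquad 0<n<\hh .
\end{equation}

The kernel
\begin{equation}
\Phi_{ab}(y)=\tfrac12M_{ab}(e^y)\,(\coth\ell y+\coth\ell'y)
\end{equation}
is therefore smooth on $[0,\infty)$. Kernels of this shape are familiar from the
Bethe ansatz \cite{ORW,BR,Bab}. Our prefactor is the analytic continuation from
$|\operatorname{Re}u|<1$ of
\begin{equation}\label{F}
F_{ab}(u)=(-1)^{\delta_{ab}}\exp\int_0^\infty\frac{2\sinh uy}{y}
\big(\Phi_{ab}(y)-\delta_{ab}\big)\,dy .
\end{equation}

To continue it, put $g_n(u)=(n+u)/(n-u)$, so that $g_0=-1$. Let $\Phi$ be any smooth
real function on $[0,\infty)$ which for large $y$ has a convergent expansion
$\sum_{n\geq n_0}\phi_ne^{-ny}$ with integer coefficients. For $N\geq0$ and
$|\operatorname{Re}u|<N+1$ define
\begin{equation}\label{I}
I[\Phi](u)=\prod_{n\leq N}g_n(u)^{\phi_n}\,
\exp\int_0^\infty\frac{2\sinh uy}{y}\Big(\Phi(y)-\sum_{n\leq N}\phi_ne^{-ny}\Big)dy .
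\end{equation}
This does not depend on $N$, since
$\int_0^\infty2y^{-1}\sinh(uy)e^{-ny}dy=\log g_n(u)$ for $n>|\operatorname{Re}u|$.
So $F_{ab}=I[\Phi_{ab}]$ is meromorphic, and
\begin{equation}\label{Fprop}
F_{ab}=F_{ba},\qquad F_{ab}(u)F_{ab}(-u)=1,\qquad \overline{F_{ab}(u)}=F_{ab}(\bar u).
\end{equation}
In the strip $0\leq\operatorname{Re}u<\hh$ its zeros and poles lie at integers
$n>0$, and the order of the pole at $n$ is $m_{ab}(n)$. A negative order means a zero.
The integral in \eqref{I} is of Dirichlet type, so $F_{ab}$ stays bounded as
$\operatorname{Im}u\to\pm\infty$ with $\operatorname{Re}u$ bounded.

The map $I$ turns sums into products. For integer $s$ it also satisfies
\begin{equation}\label{shift}
I[\Phi](u+s)\,I[\Phi](u-s)=I[2\cosh(sy)\Phi](u).
\end{equation}
For $\Phi=e^{-ny}$ this is the identity $g_n(u+s)g_n(u-s)=g_{n+s}(u)g_{n-s}(u)$. For a
sufficiently fast decaying remainder it is the addition formula for $\sinh$.

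Define $F_{j,m}$ for monomials $m$ in the same way as $c_{j,m}$. By \eqref{shift} and
\eqref{M}, $F_{j,A_{i,0}}=I[\delta_{ij}\Psi]$, where, with $d=d_j$,
\[
\Psi=\sinh(dy)(\coth\ell y+\coth\ell'y)
=(e^{dy}-e^{-dy})\Big(1+\sum_{p\geq1}(e^{-2p\ell y}+e^{-2p\ell'y})\Big).
\]
For small $u>0$ we may integrate the sum term by term, by monotone convergence.
The result is
\[
I[\Psi](u)=\prod_{L=\ell,\ell'}\Bigg(\frac{u-d}{u+d}
\prod_{p\geq1}\frac{4p^2L^2-(u-d)^2}{4p^2L^2-(u+d)^2}\Bigg).
\]
Euler's product for the sine now gives
\begin{equation}\label{FA}
F_{j,A_{i,t}}(u)=\big(\varphi_j^\ell(u+t)\,\varphi_j^{\ell'}(u+t)\big)^{-\delta_{ij}} .
\end{equation}

\subsection{Unitarity, bootstrap and crossing symmetry}\label{axioms}

A vacuum is now a pair in $P_k\times P_{k'}$, and the spaces of states are tensor products
of the spaces \eqref{hilb} for the two levels. We write $\boxtimes$ for this product
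and use the inner products of Theorem \ref{th1}. The multiplets are
$\cK_a=K_a^{(k)}\boxtimes K_a^{(k')}$, and the S-matrix is
\begin{equation}\label{S}
S_{ab}(\theta)=F_{ab}(u)\;\ul{\check R}^{(k)}_{ab}(u)\boxtimes
\ul{\check R}^{(k')}_{ab}(u),\qquad u=\frac{\hh\theta}{i\pi}.
\end{equation}

\begin{theorem}\label{th2}
Let $g$ be any simple Lie algebra and $k,k'\geq1$. The multiplets
$\cK_1,\dots,\cK_r$ are nonzero, and the S-matrices \eqref{S} have the following
properties.

(i) They are meromorphic and satisfy the Yang--Baxter equation,
$S_{ba}(-\theta)S_{ab}(\theta)=1$ and $S_{aa}(0)=-1$. They are bounded as
$\operatorname{Re}\theta\to\pm\infty$ in any horizontal strip.

(ii) They are Hermitian analytic, and they are unitary for real $\theta$.

(iii) Every fusion \eqref{fus} gives a surjection $\Gamma:\cK_a\ot\cK_b\to\cK_c$ such that,
for all $j$,
\begin{equation}\label{boot}
S_{jc}(\theta)(1\ot\Gamma)=(\Gamma\ot1)
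\big(1\ot S_{jb}(\theta+i\pi s'/\hh)\big)\big(S_{ja}(\theta-i\pi s/\hh)\ot1\big).
\end{equation}

(iv) There are nondegenerate pairings $E_b:\cK_{\bar b}\ot\cK_b\to\mathbf1$ with
\begin{gather}
(E_b\ot1)\big(1\ot S_{ab}(\theta)\big)=(1\ot E_b)\big(S_{\bar ba}(i\pi-\theta)\ot1\big),
\label{cross}\\
E_b(1\ot f)E_b^\dagger=\Tr f\qquad\text{for all endomorphisms $f$ of $\cK_b$}.\label{std}
\end{gather}

(v) In the strip $0\leq\operatorname{Im}\theta\leq\pi$, the poles of $S_{ab}$ are exactly
the points $\theta=i\pi n/\hh$, with integer $0<n<\hh$, at which
$N_{ab}(n)+N_{\bar ba}(\hh-n)$ is positive. This number bounds the order of the pole.
For each fusion there is a pole at $n=s+s'$. Its leading coefficient is $\Gamma$
followed by an embedding of $\cK_c$ in $\cK_b\ot\cK_a$.
\end{theorem}

Condition \eqref{std} says that $E_b$ is a standard duality in the sense of
$C^*$-tensor categories. It is the kink version of the unitarity of the charge
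conjugation matrix. With it, \eqref{cross} is crossing symmetry in the form explained
in \cite{CCK}, which in an orthonormal basis of kinks contains square roots of the
quantum dimensions of the vacua.

\medskip
We prove (i)--(iv) here and (v) in the next section. The multiplets are nonzero by
Lemma \ref{l2}. Part (i) follows from sections \ref{rmat} and \ref{pref}. The map
$u\mapsto\bar u$ corresponds to $\theta\mapsto-\bar\theta$. So \eqref{herm} and
\eqref{Fprop} give \eqref{HA}, and together with (i) this gives (ii).

For (iii) put $\Gamma=\ul\gamma^{(k)}\boxtimes\ul\gamma^{(k')}$, which is onto by
exactness. From \eqref{FA},
\[
F_{ja}(u-s)F_{jb}(u+s')=F_{jc}(u)\prod_t
\big(\varphi_j^\ell(u+t)\varphi_j^{\ell'}(u+t)\big)^{-p_{j,t}} .
\]
The product cancels the scalar factors in the two copies of \eqref{Rfus}, and we obtain
\eqref{boot}.

For (iv) apply the same argument to
$E_b=\ul\epsilon_b^{(k)}\boxtimes\ul\epsilon_b^{(k')}$. It gives
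\[
(E_b\ot1)\big(1\ot S_{ab}(\theta)\big)\big(S_{a\bar b}(\theta-i\pi)\ot1\big)=1\ot E_b,
\]
which is \eqref{cross} by the inversion relation. To prove \eqref{std}, identify
$W_{\bar b}[-\hh]$ with the dual space of $W_b$ through $\epsilon_b$, and let $x^i,x_i$ be
dual bases. The adjoint $\epsilon_b^\ddagger$ is a nonzero $U$-invariant vector in
$W_{\bar b}[\hh]\ot W_b$. Such a vector is unique up to a factor. Let $G$ be the
group-like element of $U_0$ with $Ge_aG^{-1}=q^{-2d_a}e_a$. The square of the antipode
is conjugation by $G$ combined with a shift of position by $-2\hh$. So the invariant
vector is $\sum_ix^i\ot Gx_i$. Hence $\epsilon_b(1\ot f)\epsilon_b^\ddagger$ is a fixed
nonzero multiple of $\operatorname{tr}(Gf)=\Tr f$. All the metrics $\eta_{W_a}$ equal $1$,
so $\ddagger$ becomes $\dagger$ in $\cC_k$. The multiple is positive, as one sees by taking
$f=1$, and rescaling $E_b$ gives \eqref{std}.

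\subsection{S-matrix poles}\label{poles}

There are no poles on the real axis, and by crossing there are none on the line
$\operatorname{Im}\theta=\pi$. Inside the strip all factors of \eqref{S} are regular and
invertible away from the integer points $u=n$. At such a point Lemma \ref{l2} shows that
the leading coefficient of each R-matrix survives restriction. The order of the pole of
$S_{ab}$ is therefore
\begin{equation}\label{ord1}
m_{ab}(n)+N^k_{ab}(n)+N^{k'}_{ab}(n).
\end{equation}
By \eqref{cross} it equals the order of the pole of $S_{\bar ba}$ at $\hh-n$. Apply this
with both levels equal to $k'$ and use \eqref{mrefl}. We find
$m_{ab}(n)=N^{k'}_{\bar ba}(\hh-n)-N^{k'}_{ab}(n)$. So \eqref{ord1} equals
\begin{equation}\label{ord2}
N^k_{ab}(n)+N^{k'}_{\bar ba}(\hh-n).
\end{equation}
Together with \eqref{orders} this proves the first two statements of (v).

For a fusion the tensor product is reducible, so there is a pole at $n=s+s'$. Let $\rho$
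be the leading coefficient of $\check R_{ab}$ there, at $v=q$. We adapt an argument
from \cite{KKKO}. Take $j=a$ in \eqref{Rfus}. The right hand side kills
$W_a\ot\ker\gamma$. Let $u\to s$ and use $\check R_{aa}(0)=1$. It follows that
$(\gamma\ot1)(1\ot\rho)$ kills $W_a\ot\ker\gamma$. Thus $\rho(\ker\gamma)\subset X\ot W_a$,
where
\[
X=\{y\in W_b:\ \gamma(W_a\ot y)=0\}.
\]
But $X$ is the kernel of the nonzero morphism $W_b[s']\to W_{\bar a}[\hh-s]\ot W_c$ obtained
from $\gamma$ by duality, so $X=0$. Hence $\rho$ is $\gamma$ followed by a nonzero morphism
out of the simple module $W_c$. By exactness this morphism restricts to an embedding.
This completes the proof of Theorem \ref{th2}.\qed

\medskip
The fusing angles $\pi(s+s')/\hh$, which determine the mass ratios, are thus the same at
all levels.

\section{$U_q(e_8^{(1)})$ symmetric kinks}\label{e8}

For $e_8$ we have $\hh=30$ and $\ell=k+30$. Every fundamental module is reducible under
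$U_0$. We give the label $1$ to the node whose fundamental weight is the highest root
$\psi$. For generic $v$, $W_1$ decomposes as $248+1$, and the module of the neighbouring node
as $30380+3875+2\cdot248+1$ \cite{HKOTY}. Only the first of these has to be examined.

\subsection{The lightest multiplet}\label{adj}

We show that $W_1$ is definite. Put $\alpha_0=-\psi$. Let $J$ be the $9\times9$ matrix equal
to $2\cos(\pi/\ell)$ times the identity plus the adjacency matrix of the affine Dynkin
diagram. Up to a shift of position, $W_1$ has the following description \cite{BFKL}. It has a
basis consisting of vectors $x_\alpha$, one for each root, and zero weight vectors
$y_0,\dots,y_8$. For $i=0,\dots,8$,
\begin{equation}
e_ix_\alpha=x_{\alpha+\alpha_i}\ \text{ if }(\alpha,\alpha_i)=-1,\qquad
e_ix_{-\alpha_i}=y_i,\qquad e_iy_j=J_{ij}\,x_{\alpha_i},
\end{equation}
and $e_ix_\alpha=0$ otherwise. The action of $f_i$ is obtained by replacing $\alpha_i$ with
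$-\alpha_i$. Define a form by
\begin{equation}\label{e8form}
\la x_{-\alpha},x_\alpha\ra=-(-1)^{\operatorname{ht}\alpha},\qquad
\la y_i,y_j\ra=-J_{ij},
\end{equation}
all other pairings being zero. Each $\alpha_i$ has odd height, since
$\operatorname{ht}\psi=29$. It follows that every $e_i$ and $f_i$ is minus its own adjoint.
A shift of position only changes the value of $\kappa$ for which a form is invariant, and a
fundamental module has an invariant form for only one $\kappa$. So \eqref{e8form} is the form
of section \ref{pos}, up to a factor.

The adjacency matrix of the finite diagram has smallest eigenvalue $-2\cos(\pi/30)$. As
$\ell>30$, the matrix $J$ is positive definite on the span of $y_1,\dots,y_8$. The
affine adjacency matrix has the eigenvalue $-2$, so $J$ has a negative eigenvalue.
Let $y\neq0$ be a zero weight vector orthogonal to $y_1,\dots,y_8$. Then $J$ is negative on
$y$, which means that
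\begin{equation}
\la y,y\ra>0 .
\end{equation}
The vector $y$ is a $U_0$-singlet, and $W_1=V_\psi\oplus\mathbb Cy$ is an orthogonal sum. On
$V_\psi$ we have $x^\pm=x_{\pm\psi}$, and \eqref{e8form} satisfies \eqref{ref}. So for $k\geq2$
the metric is $\eta=\operatorname{diag}(1,\la y,y\ra)$. For $k=1$ the summand $V_\psi$ is
negligible and $\eta=\la y,y\ra$. In both cases $\eta>0$, as Step 4 required.

\subsection{Level one}

As a check on the signs in \eqref{F} and \eqref{S} we take $k=k'=1$. Then there is one
vacuum, $K_1=\mathbf1$, and $S_{11}$ is a scalar function. The generic R-matrix
$\check R_{11}$ has simple poles at $n=2,12,20,30$ and no others \cite{Fuj}. By \eqref{ord2},
$S_{11}$ has no zeros in the physical strip, and its poles there are simple and lie at
$n=2,10,12,18,20,28$. By (i) and (iv) it is $2\pi i$-periodic, bounded at infinity and equal to
$-1$ at $\theta=0$. The inversion relation fixes its zeros and poles in the lower strip.
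Liouville's theorem now gives
\begin{equation}
S_{11}(\theta)=\prod_{x=\frac1{15},\,\frac25,\,\frac23}
\frac{\tanh\frac12(\theta+i\pi x)}{\tanh\frac12(\theta-i\pi x)} .
\end{equation}
This is Zamolodchikov's amplitude for the lightest particle of the Ising model in a magnetic
field \cite{Zam}. Theorem \ref{th2} places it in a family of unitary S-matrices with eight
kink multiplets, one member for each pair $k,k'$.

\section{Conclusion}

At $q=e^{i\pi/D(k+h^\vee)}$ the R-matrices of all fundamental modules of an untwisted
quantum affine algebra become unitary operators on kink states. This holds whatever the
decomposition of the modules under $U_q(g)$, and for any gradation. With the prefactors
\eqref{F} they give crossing symmetric S-matrices which satisfy the bootstrap equation for
every fusion of fundamental multiplets.

The identification of these S-matrices with the perturbed coset models remains the
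conjecture of \cite{ABL}. We have not determined the signs of the bound state residues, nor
constructed on-shell diagrams for the poles which are not fusions. For $a_n$ and $c_n$ such
diagrams are given in \cite{Hol94}. It would also be interesting to extend the positivity
argument to twisted affine algebras, where some restrictions are known to be unitary and
others are not \cite{TW2}.

\end{document}
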